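# A 15/13-Approximation of the Maximin Share for Chores via Pairwise Rescheduling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the allocation of indivisible chores among agents with additive costs. The best maximin-share guarantee known for every number of agents is $13/11$. Huang and Segal-Halevi obtained it by reducing the HFFD algorithm to MultiFit, and it is tight for that algorithm.

We prove that a $15/13$-maximin-share allocation always exists. For every fixed $\epsilon>0$, we find a $(15/13+\epsilon)$-maximin-share allocation in polynomial time. The proof uses a different reduction to job scheduling: a suitably chosen agent may repeatedly repartition two bundles as if all agents had her costs.

## 1 Introduction

A set of $m$ chores must be divided among $n$ agents, each with her own additive cost function. An agent's *maximin share* (MMS) [4] is the least cost she can secure by splitting the chores into $n$ bundles and receiving the costliest one. It is not always possible to keep all agents within their shares [2], so one asks by what factor the shares must be relaxed.

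Huang and Lu [13] introduced Heterogeneous First Fit Decreasing (HFFD) and proved a factor of $11/9$. Huang and Segal-Halevi [14] showed that HFFD has exactly the ratio of MultiFit: $15/13$ for $n=3$, $20/17$ for $4\le n\le7$, and $13/11$ for larger $n$. Recent papers still list $13/11$ as the best bound valid for all $n$ [7, 16].

HFFD never reopens a bundle. Reopening is easy when costs are identical, but otherwise it may leave some agent with no acceptable bundle. We show that this difficulty can be overcome when only two bundles change at a time.

### 1.1 Our contribution

**Theorem 1.** Every chores instance with additive costs has a $15/13$-MMS allocation.

Thus the ratio that [14] obtains for three agents holds for every number of agents. It improves that paper's bound for each $n\ge4$. Theorem 1 is proved in Sections 3–6.

**Theorem 2.** For every fixed $\epsilon>0$ and rational costs, a $(15/13+\epsilon)$-MMS allocation can be computed in polynomial time.

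Theorem 2 is proved in Section 7. In particular, it gives a polynomial-time algorithm for the factor $13/11$ itself, which [14] obtained for general $n$ only under a monotonicity conjecture.

We do not determine the optimal factor. Section 8 shows that our scheduling theorem becomes false at $8/7$.

### 1.2 Related work

**Job scheduling.** MultiFit is due to Coffman, Garey and Johnson [5], and its exact ratio to Yue [19]. Makespan minimization on identical machines has a PTAS [12].

**Chores.** The factors $2-1/n$ [2] and $4/3$ [3] preceded HFFD. Garg, Huang and Segal-Halevi [11] obtained $15/13$ for personalized bivalued costs. For three agents, Feige and Norkin [8] proved $19/18$. Li, Zhang and He [15] give a computer-assisted proof of $44/43$, matching the example of [9].

For four agents, no factor below $31/30$ is possible [6]. As $n\to\infty$ the optimal factor tends to $1$ [16], but it is at least $1+\Omega(1/\log n)$ [7]. So better factors than ours are known for $n\le3$ and for sufficiently large $n$.

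### 1.3 Overview of the technique

We insert the chores from large to small, and maintain a smallest group of agents who reject all bundles outside the group. Such groups underlie the lone-divider method and envy-free matchings [1]. Our new observation is that a member of a smallest group can repartition two bundles freely: if Hall's condition fails afterwards, a smaller group exists.

This leaves a scheduling problem with one cost function. Following [5, 14], we tidy up a minimal counterexample. We then refute it by a weighting argument, as is classical in bin packing [18].

## 2 Preliminaries

Agent $i$ has a nonnegative additive cost function $v_i$. Her share $\mathrm{MMS}_i$ is the minimum, over partitions of the chores into $n$ bundles, of the largest bundle cost. An allocation of all chores is *$\alpha$-MMS* if each agent $i$ pays at most $\alpha\cdot\mathrm{MMS}_i$. An instance is *IDO* if all agents rank the chores in the same order.

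**Lemma 1** ([13]). Every instance can be converted to an IDO instance whose $\alpha$-MMS allocations convert back to $\alpha$-MMS allocations of the original. Both conversions take polynomial time.

Throughout,
$$q=6.5,\qquad T=7.5,\qquad T/q=15/13 .$$

When there is a single cost function $v$, we call chores *jobs* and identify a job with its size. The *load* of a bundle $A$ is $v(A)$.

A bundle is *open* if its load is at most $T$, and *overfull* otherwise. The same words apply to its jobs. An open bundle has *slack* $\sigma=T-v(A)$, and is *light* if $\sigma>1$. Bundles of two and three jobs are *pairs* and *triples*. A *move* replaces two open bundles by two open bundles with the same union.

**Theorem 3 (Rescheduling).** Let $c$ be a smallest job in a set of jobs that fits into $n$ bins of capacity $q$. Suppose the other jobs are partitioned into $n$ bundles, and no open job exceeds $q-2c$. Then some sequence of moves produces a bundle of load at most $T-c$.

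## 3 From identical to different cost functions

Assume that the instance is IDO, and scale each positive $\mathrm{MMS}_i$ to $q$. An agent *accepts* a bundle that costs her at most $T$.

Suppose that a prefix of the chores, ordered from large to small, has been placed, and that $c$ is next. A placed chore $a$ is a *giant* for $i$ if $v_i(a)>q-2v_i(c)$. Her giants form a prefix, which can only shrink as $c$ advances.

**Definition.** A *stage* consists of a partition of the placed chores into $n$ possibly empty bundles, a nonempty set $K$ of these bundles, and a set $Y$ of $|K|$ agents, such that:

- **(S1)** $Y$ can be matched to $K$ so that every agent accepts her bundle.
- **(S2)** No agent of $Y$ accepts a bundle outside $K$.
- **(S3)** The chores outside $K$ can be allocated acceptably to the agents outside $Y$.
- **(S4)** Let $i\in Y$, and let $A$ be a bundle whose first chore $a$ is a giant for $i$. If $z$ lies in a bundle with a later first chore and $v_i(a)+v_i(z)\le T$, then $A$ has a second chore, which precedes $z$.

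The allocation in (S3) need not use the bundles of the partition. A stage is *minimal* if $|K|$ is least possible for the given prefix.

**Lemma 2.** In a minimal stage, let $i\in Y$.

(a) For every $A\in K$, the agents $Y\setminus\{i\}$ can be matched acceptably to $K\setminus\{A\}$.

(b) Suppose we make a move, with respect to $v_i$, on two bundles containing no giant of any agent of $Y$. The result is again a minimal stage.

*Proof.* For $Z\subseteq Y$, let $N(Z)\subseteq K$ be the set of bundles accepted by some member of $Z$. If $\emptyset\ne Z\subsetneq Y$ and $|N(Z)|=|Z|$, then $N(Z)$ and $Z$ give a smaller stage. So $|N(Z)|>|Z|$ for all such $Z$, and Hall's theorem gives (a).

For (b), let the move replace $A,A'$ by $B,B'$. Only (S1) is in question. If it fails, some $Z\subseteq Y$ accepts a set $K'$ of fewer than $|Z|$ bundles of the new partition. Every bundle of the new $K$ is accepted by some agent of $Y$, so $Z\ne Y$.

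Since $|N(Z)|>|Z|$, the set $K'$ consists of exactly $|Z|-1$ unchanged bundles, and $N(Z)=K'\cup\{A,A'\}$. In particular, $Z$ rejects $B$ and $B'$, so $i\notin Z$. Also $K'\ne\emptyset$, since no agent can reject all $n$ bundles of a partition.

By (a), match $Y$ to the old bundles with $i$ receiving $A'$. Then $Z$ receives $K'\cup\{A\}$. Take the new partition, the set $K'$, and the agents matched to $K'$. They satisfy (S1), (S2) and (S4), and the old matching supplies (S3). This contradicts minimality. ∎

*Proof of Theorem 1, assuming Theorem 3.* With no chore placed, all bundles and all agents form a stage. We show how to insert the next chore $c$ into a minimal stage. After the last insertion, (S1) and (S3) give the allocation.

Suppose first that some agent of $Y$ accepts $\{a,c\}$ for a singleton bundle $\{a\}$. Choose the earliest such $a$, and add $c$ to it. Singletons belong to $K$ by (S2). Lemma 2(a) restores (S1), and the choice of $a$ preserves (S4).

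Otherwise, let $i\in Y$ have the most giants. Delete the bundles containing her giants one by one, in the order of their first chores. We claim that each deletion saves a bin in her packing of the remaining placed chores and $c$ into bins of capacity $q$.

Let $a$ be the first chore of the bundle $A$ being deleted. Its bin contains at most one other chore $z$. If $z$ exists and is outside $A$, then $A$ has a second chore at least as costly as $z$. This follows from (S4) if $z\ne c$, and from the failure of the first case if $z=c$. Swap these two chores in the packing. The bin of $a$ is now contained in $A$, which proves the claim.

Apply Theorem 3 to the remaining bundles with the costs $v_i$. By Lemma 2(b), each of its moves preserves a minimal stage. Eventually $i$ accepts some bundle together with $c$, and Lemma 2(a) lets her take it. Condition (S4) persists, because no agent of $Y$ can add $c$ to a singleton giant. ∎

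## 4 Tidying up a counterexample

Suppose that Theorem 3 is false. Take a counterexample with $n$ least possible and, subject to this, with the fewest open jobs. Fix its packing, and call jobs in the same bin *mates*.

A *configuration* is any partition reachable by moves. A *win* is a sequence of moves producing a load of at most $T-c$. By assumption there is no win.

Some bundle has load at most $q$, so $c>1$. Put $\gamma=c-1$. In every configuration:

$$\text{each open bundle has }\sigma<c,\text{ and removing one of its jobs leaves load above }c+1. \tag{1}$$

By repeatedly halving overfull jobs, we may assume that they are all smaller than $2c$.

**Lemma 3.** If $c>13/8$, every configuration has an open pair. Consequently, $c<11/6$.

*Proof.* Give weight $1/3$ to jobs of size at most $q-2c$, and $1/2$ to the others. A bin has at most three jobs, so it weighs at most $1$. Both jobs of an overfull pair exceed $T-2c$. Without an open pair, every bundle therefore weighs at least $1$, leaving no weight for $c$.

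An open pair has load at most $2q-4c$ and above $T-c$. This gives $c<11/6$. ∎

**Lemma 4.** In any configuration, suppose an open bundle $A$ misses at most one job of a bin $P$. Then it misses exactly one job $e$, this job is overfull, and $e>v(A\setminus P)$.

*Proof.* If $P\subseteq A$, deleting $A$, its jobs and $P$ gives a smaller counterexample. If $e=c$, then $A\setminus P\ne\emptyset$ by (1). We do the same, putting $c$ in the bin position of a job of $A\setminus P$.

Otherwise $e$ lies in a bundle $A'$. Exchange $e$ with $A\setminus P$. If $A'$ is overfull afterwards, deleting $P$ gives a smaller counterexample. If $A'$ is open both before and after, we have made a move leading to the first case. Hence $A'$ was overfull and has become open. ∎

In particular, a bin containing two open jobs contains a third job.

**Lemma 5.** In any configuration, suppose an open bundle $G$ contains mates $x,y$. Then $x+y>q-2c$, their bin is $\{x,y,e\}$ with $e$ overfull, and $G=\{x,y,b\}$ with $b<e<2c$. Moreover:

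- $d:=e-b\le\sigma(G)-1<\gamma$;
- *(gap property)* no subset of another open bundle has load in $[e,e+1]$.

*Proof.* If $x+y\le q-2c$, merging $x$ and $y$ gives a smaller counterexample. So their bin has at most one further job, of size below $2c$. Lemma 4 now gives the description of the bin and of $G$.

The bound on $d$ follows from $x+y+e\le q$. A subset with load in $[e,e+1]$ could be exchanged with $b$, contradicting Lemma 4. ∎

We call this bundle, the jobs $x,y$, and their bin *glued*. The job $b$ is the *tail* of $G$. The letters $b,e,d$ keep these meanings whenever a glued bundle is discussed.

A job is *huge* if it exceeds $T/2$. Open huge jobs exist only when $c<11/8$.

Fix a *reference configuration* that maximizes the number of glued bundles and, subject to this, the total load of open bundles with a huge job. We use only two consequences:

- **(R1)** No move increases the number of glued bundles.
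- **(R2)** No move on two non-glued bundles, exactly one of which has a huge job, increases the load of the bundle holding that job.

Call an open bundle *exceptional* if it has no huge job and removing its largest job leaves load at most $(T-c)/2$. There is at most one such bundle, since pairing the largest jobs of two would win. Every other open bundle $A$ without a huge job satisfies
$$v(A)-h>\frac{T-c}{2},\quad\text{equivalently}\quad h<\frac{T+c}{2}-\sigma,\qquad\text{for all }h\in A. \tag{2}$$

The non-exceptional open bundles fall into three classes:

- *Glued* bundles.
- *Anchored* bundles: non-glued bundles $\{a\}\cup U$ with $a$ huge and $v(U)\le1+2c$. We call $a$ the *anchor* and the jobs of $U$ *tails*.
- *Plain* bundles: all the others. Their jobs are also called plain.

From now on, “tail” never refers to the exceptional bundle. Note that
$$\text{a plain bundle with a huge job has }\sigma<2.75-2c. \tag{3}$$

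Appendix A excludes three structures.

**Lemma 6.** Let $G$ be a glued bundle.

(a) If $c\ge1.2$ and $e\ge1.4$, then $G$ has no huge job.

(b) If $d>0.2$, there is no other glued bundle $G'$ such that any three of the four glued jobs of $G,G'$ sum to more than $T$.

(c) For any other glued bundle $G'$, with parameter $d'$, we have $d+d'\le1$.

## 5 Separated mates

Mates $x\in A$ and $y\in A'$ in distinct open bundles are *separated* if no move on $A,A'$ unites them. In the reference configuration, (R1) implies that mates in non-glued bundles are separated.

Let $\sigma,\sigma'$ be the two slacks, and put
$$\lambda=\sigma+\sigma',\qquad O=(A\cup A')\setminus\{x,y\},\qquad t=\min O .$$
We call $x,y$ *weak* if $\lambda<\min\{15/8,\max\{3/2,t\}\}$.

**Lemma 7.** In any configuration, separated mates that are not weak have one of the following types.

- **(I)** There are $h\in A\setminus\{x\}$ and $h'\in A'\setminus\{y\}$ with $h+h'>T$, with $y>\sigma+v(A\setminus\{x,h\})$, and with $x>\sigma'+v(A'\setminus\{y,h'\})$.
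- **(II)** Up to symmetry, $A=\{x,z_1,z_2\}$ and $A'=\{y,a'\}$, where $y>z_j+\sigma$ for both $j$, and $a'>x+\sigma$.
- **(III)** Both bundles are triples, and any three jobs of $O$ sum to more than $T$. Hence $x+y+\lambda<5$.

In types II and III, $t>\lambda\ge15/8$, and $O$ contains no huge job.

*Proof.* Call $S\subseteq O$ *low* if $x+y+v(S)<T-\lambda$, and *high* if $x+y+v(S)>T$. By separation, every set is low or high. A set is low exactly when its complement has load above $T$. The empty set is low. Since $x>\sigma'$ and $y>\sigma$, both $A\setminus\{x\}$ and $A'\setminus\{y\}$ are high. Increasing the load of a low set by at most $\lambda$ keeps it low.

Suppose $t\le\lambda$, and call jobs of $O$ larger than $\lambda+t$ *blocks*. Adding a non-block to a low set keeps it low: first include $t$, then replace $t$ by the new job, then include $t$ again. So only blocks affect whether a set is low.

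The blocks on each side therefore form a high set. Thus $y$ exceeds $\sigma$ plus the non-blocks of $A\setminus\{x\}$, and symmetrically for $x$. It follows that, in either bundle, the slack and the jobs other than blocks sum to more than $\lambda+t>T/3$. So each side has exactly one block, which gives type I.

Suppose $t>\lambda$. Then $\lambda\ge T/4$. Since $\sigma+x>\lambda$ and $\sigma'+y>\lambda$, both bundles have at most three jobs. Two pairs give type I, so let $A=\{x,z_1,z_2\}$. The set $\{z_1\}$ is high exactly when $y>\sigma+z_2$.

If $A'$ is a triple, this inequality would give $T>4\lambda$. So all singletons are low, which is type III.

Let $A'=\{y,a'\}$. Now $\{z_2\}$ is low exactly when $z_1>y+\sigma'$. If one of $\{z_1\},\{z_2\}$ is high and the other low, then some $z_j>2\lambda$, and again $T>4\lambda$. If both are low, then $y>c+1$ gives
$$T>\lambda+\sigma'+3c+2>2\lambda+2c+2>T.$$
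So both are high. Together with the lowness of $\emptyset$, this is type II.

Finally, in types II and III each job of $O$ is smaller than $T-2\lambda\le T/2$. ∎

**Lemma 8.** In the reference configuration, consider non-weak mates of type I, where $y$ is not a glued job. Suppose $A$ is non-exceptional and has no huge job. Then $h'$ is huge, and $A'$ is anchored or glued. With $E=q-h'$,
$$\sigma<1.25-1.5\gamma-(E-2c).$$
If $A'$ is anchored and $A$ is plain, then $\sigma<5.5-2E$. If $A'$ is glued, then $\sigma<1.25-2.5d$; moreover, $\sigma<y-c<3/4$ unless $A$ is a pair.

*Proof.* Clearly $h'$ is huge and $h>E+1$, so (2) gives the displayed bound.

Put $W=A\setminus\{h\}$ and $V=v(A')-h'$. We have $3/2\le\lambda<T-v(W)-V$. By (2), $V<2.25+c/2$, which is below both $1+2c$ and $v(W)$. So $A'$ is not plain.

In the anchored case, (R2) forbids exchanging $W$ with the tails. Hence $v(W)>E+1$, and $\sigma<T-2(E+1)$.

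In the glued case, $E\ge c+e\ge2c+d$ and $y<2.75-c$. The remaining claims follow from the displayed bound and the inequalities of type I. ∎

## 6 Weights and the proof of the rescheduling theorem

We give each job a *share*. A job of size $x$ has *weight* $w=(x+\text{share})/T$, and its *level* $s$ is defined by $w=x/(T-s)$. Thus its share is $x\rho(s)$, where $\rho(s)=s/(T-s)$.

A bin is *safe* if it weighs at most $1$. This holds when its shares sum to at most $1$, and in particular when all its levels are at most $1$.

The shares, in the reference configuration, are as follows.

1. The job $c$, overfull jobs, and jobs of the exceptional bundle have share $0$.
2. In a glued bundle, the tail has share $d$. The glued jobs together have weight $1-e/T$.
3. In a light plain pair, each job $x$ has weight $(x+\sigma-1)/(q+\sigma-1)$.
4. In any other plain bundle, fix a smallest job $b$. Put
$$\kappa=\max\Big\{1,\min\Big\{\kappa_0,\frac{15}{8b}\Big\}\Big\},$$
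where $\kappa_0=5/4$ if $c\le1.4$, and $\kappa_0=6/5$ otherwise. The other jobs have level $\kappa\sigma$. Job $b$ has the least nonnegative share that brings the bundle's total share to at least $\sigma$.
5. In an anchored bundle, the anchor has share $\sigma-X$. The tails divide $X$ in proportion to their sizes. Here $X\ge0$ is the least number making the anchor's bin safe, when any anchored tail in that bin is provisionally given its own bundle's slack as its level.

Appendix B shows that the provisional levels in rule 5 are upper bounds. So anchors' bins are safe, as are glued bins.

Every bundle weighs at least $1$, except that the exceptional bundle may fall short by $\sigma/T<c/T$. Including $c$, the total weight exceeds $n$. **It suffices to prove that every bin is safe.**

Define the *nominal level* $\ell(x)$ to be $\kappa\sigma$ for the non-smallest jobs in rule 4, and $\sigma$ for all other plain jobs and tails. It is always below $15/8$. The definition of $\kappa$ gives
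$$\ell(x)+\ell(y)<15/8\quad\text{for weak mates}. \tag{4}$$
For mates of type II or III, the nominal levels equal the slacks.

**Lemma 9.** The smallest job $b$ in rule 4 has level $s\le\sigma$. Moreover:

(a) If $b\le3/2$, then $s\le\sigma/3$. If also $c\le1.4$, then $s=0$.

(b) If $b\le15/8$ and $\sigma\ge\min\{3/4,b-1\}$, then $s\le\max\{\sigma/3,\ b+\sigma-15/8\}$.

(c) If $c\le1.4$ and $3/2\le b\le15/8$, its share is $5\sigma(b-3/2)/(4b-\sigma)$.

*Proof.* If the share is positive, the weight is $(b-(\kappa-1)\sigma)/(T-\kappa\sigma)$. Therefore
$$s=\sigma\,\frac{T-\kappa(T-b)}{b-(\kappa-1)\sigma},\qquad \sigma-s=\frac{\sigma(\kappa-1)(T-b-\sigma)}{b-(\kappa-1)\sigma}.$$
For $\kappa=\kappa_0$, the first formula gives $s\le0.3\sigma$, and $s=0$ when $\kappa_0=5/4$. For $\kappa=15/(8b)$, substitution gives (c). In that case the second formula gives (b), since its hypothesis implies $\sigma(T-b-\sigma)\ge b^2$. ∎

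The *excess* of a job over a number $\mu$ is $(T-\mu)w-x=w(s-\mu)$. Summing over a bin shows that it is safe if its excesses total at most $1-\mu$.

A job *tolerates* $\mu$ if its own excess is at most $1-\mu$. Its bin is then safe if all its mates have level at most $\mu$.

**Lemma 10.** (a) A job of a light plain pair, or the tail of a glued bundle, tolerates $2-\sigma$.

(b) A job of level $s>1$ and weight $w<1$ tolerates $1-(s-1)w/(1-w)$. In particular, it tolerates $2-s$ if $w\le1/2$.

(c) A plain job of level $s>1$, in a bundle with at least three jobs, tolerates $15/8-s$.

*Proof.* Parts (a) and (b) follow by substitution. In (c), the bundle has no huge job, by (3). If $c\le1.4$, then (2) gives $x<4.45-0.8s$. Otherwise the other jobs total at least $\max\{2c,(T-c)/2\}\ge3$, so $x\le4.5-s/1.2$. In both cases $x<4.47-0.8s$. The claim follows from
$$(T-s)(s-\tfrac78)-(2s-\tfrac{15}8)(4.47-0.8s)=0.6s^2-2.065s+1.81875>0. \qquad ∎$$

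The next three lemmas are proved in Appendices B–D.

**Lemma 11.** For an anchored bundle $\{a\}\cup U$, put $E=q-a$ and $V=v(U)$.

(a) $X\le1/2$ and $X\le\min\{V,E\}-2$.

(b) If $|U|\ge2$, then $X\le\max\{0,\ \sigma-1+c(V-2c)/5\}$ and $X\le\min\{0.29,\ 0.15+0.55\gamma\}$.

(c) Either $U$ is a single job whose bin is safe, or all of the following hold:

- $X\le0.4$;
- if $\sigma\le1$, the tails have level at most $\sigma$;
- a tail has level above $1$ only if $\sigma>1.16$ and $X>4/11$.

Call a bin *loose* if it contains the tail of a glued bundle and an open job not separated from it.

**Lemma 12.** Loose bins are safe.

Call a bin *remaining* if it is not glued, not loose, not an anchor's bin, and not covered by the first alternative of Lemma 11(c). Its non-exceptional open jobs are pairwise separated, and each is plain or a tail.

If two of them have type II, their bundles contain no huge job. Indeed, only $y$ could be huge, and (3) would then give $\lambda<15/8$. Combining $y>(T+\sigma-x)/2$ with (2), we get
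$$x>T+\sigma-2y>\sigma+2\sigma'-c. \tag{5}$$

**Lemma 13.** A remaining bin is safe if two of its non-exceptional jobs have type II with $\lambda>2$.

*Proof of Theorem 3.* Let $P$ be a remaining bin not covered by Lemma 13. We may ignore mates whose share is $0$ by rule 1. Call a job *strong* if it belongs to a light plain pair, or is plain with level above $1$, or is a glued tail with $d>0.2$.

**Case 1: $P$ contains a strong job $x$.** Its bundle has no huge job, by (3) and Lemma 6(a). We show that $x$ tolerates the level of each mate $y$.

*Weak mates.* By (4), $\ell(y)<15/8-\ell(x)<1$. So the level of $y$ is at most $\ell(y)$, and Lemma 10 applies.

*Types II and III with $\lambda\le2$.* Here $y$ is plain and has level at most $\sigma'\le2-\sigma$. If $x$ lies in a plain triple, Lemma 7 gives $x<T/2-\sigma$, so its weight is at most $1/2$. Thus $x$ tolerates $2-\sigma$.

*Type III with $\lambda>2$.* Now $x+y<3$, so both jobs are smallest in their triples. Again $x$ tolerates $2-\sigma$.

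Suppose $x$ is plain. Lemma 9 gives $x>3/2$ and $x+\sigma>23/8$. Hence $y<3/2$ and $y+\sigma'<17/8$. If $y$ is plain, its level is at most $\sigma'/3<(17/8-\sigma)/3<2-\sigma$. If $y$ is a glued tail, then its share is below $1/16$ and $c<9/8$. Its level is then below $1/2<2-\sigma$.

Suppose $x$ is a glued tail. Then $y$ is plain by Lemma 6(b). We have $y+\sigma'<5-2\sigma$, so $y<3-\sigma<1.8$ and $\sigma'>y-1$. Lemma 9(b) bounds the level of $y$ by $\max\{\sigma'/3,\ 25/8-2\sigma\}\le2-\sigma$.

*Type I.* Lemma 8 gives $\sigma<1.25-1.5\gamma$, so $x$ is plain.

If $A'$ is anchored, put $\xi=E-2$. If $A'$ is glued, put $\xi=2d$; Lemma 8 then forces $A$ to be a light pair and $d<0.1$. In both cases $\sigma<1.5-2\xi$, and $y$ has level at most $3.75\xi/(1+\xi)$.

If $A$ is a pair, $x$ tolerates $0.5+2\xi$. Otherwise $\sigma>0.8$ and $x<T-\sigma-4$, so $x$ weighs less than $0.416$. Its level is below $1.875-2.5\xi$, so it tolerates $0.37+1.8\xi$ by Lemma 10(b). Both tolerated values exceed $3.75\xi/(1+\xi)$, as
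$$2\xi^2-1.25\xi+0.5>0\quad\text{and}\quad 1.8\xi^2-1.58\xi+0.37>0 .$$

**Case 2: $P$ contains no strong job.** We may assume that some tail $x$ has level above $1$. If it is a glued tail, then $d>2/11$ and $x<1.3$. In either case $c>\sigma>1.16$.

We claim that each plain mate $y$ has level at most $15/19$, or else has size above $3$ and level below $0.8$. This follows from (4) for weak mates, and from (3) if the bundle of $y$ has a huge job. The other possibilities are:

- *Type I, with $x$ anchored.* Here $E-2=V-2+\sigma-1>0.52$, so Lemma 8 gives $\sigma'<0.46$.
- *Type I, with $x$ glued.* By Lemma 8, either $\sigma'<x-c<0.3$, or $y$ lies in a pair with $\sigma'<0.8$. In the latter case $y>3$ by (2).
- *Type II.* Here $x$ is the job in the triple, and (5) gives $\sigma'<0.75$.
- *Type III.* Here $y+\sigma'<2.64$. If $\sigma'>15/19$, Lemma 9(b) bounds the level of $y$ by $0.77$.

Give each tail in $P$ a number $k$ of *units*: two if it is the only tail of an anchored bundle, and one otherwise. Its share is at most $k/5$, and its size is at least $k$ plus its share.

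For glued tails and single anchored tails, this follows from $d\le0.2$ and Lemma 11. When $|U|\ge2$, each tail has size at most $2V/3$, and Lemma 11(b) gives $X\le0.29$ and $X\le2\gamma$. These imply both bounds.

Let $N$ be the total number of units and $\Pi\le N/5$ the total share of the tails. The other jobs occupy at most $q-N-\Pi$, so $N\le6$.

- If $N=6$, then $\Pi\le1/2$ and there is no other job.
- If $N=5$, either there is no other job, or $\Pi<1/2$ and the other shares total less than $0.2$.
- If $N=4$, the shares total at most $0.8+1.7\rho(15/19)=1$.
- If $N\le3$, they total at most $N/5+(q-1.2N)\rho(0.8)<1$.

So every bin is safe, a contradiction. ∎

## 7 A polynomial-time algorithm

*Proof of Theorem 2.* Use the PTAS of [12] to compute, for each agent, a partition with largest cost at most $(1+13\epsilon/15)\mathrm{MMS}_i$. Scale that cost to $q$.

The algorithm of Section 3 does not need a globally minimal stage. Whenever a matching required by Lemma 2 does not exist, its proof constructs a smaller stage from a Hall violator. We then restart the current insertion. This happens fewer than $n$ times in all.

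It remains to find the moves of Theorem 3. For $c\le1$, none are needed. Otherwise, an open bundle has at most seven jobs, so there are polynomially many moves.

Examine all sequences of at most three moves. Stop if one wins. If one exposes a deletion from Lemma 4 or a merger from Lemma 5, apply it. There are polynomially many such reductions. Moves in a reduced instance are also moves in the original.

If there is no reduction, make a move violating (R1) or (R2). Between reductions, the number of glued bundles increases at most $n$ times. Between these increases, each move raises the load of one bundle with a huge job and leaves the other such bundles unchanged. Each has only polynomially many possible loads.

Once (R1) and (R2) hold, the proof of Theorem 3 guarantees a win or a reduction within three moves, with one exception. The proof of Lemma 6(c) first performs a descent on the load of one triple. We perform that descent too; it has polynomial length. ∎

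## 8 Future work

The main open problem is the optimal factor valid for all $n$, which now lies between $31/30$ and $15/13$. We have not proved $8/7$, and the analogue of Theorem 3 with $q=7$ and $T=8$ is false.

To see this, take the sizes
$$c=1.276,\quad b=1.326,\quad e=1.601,\quad u=1.696,\quad u'=1.896,\quad z=7/3,\quad h=2.6995 .$$
In the table, exponents denote repeated jobs.

| Bins, each of load at most $7$ | Bundles, omitting one job $c$ |
|---|---|
| $2880\times(h^2,e)$ | $2880\times(h^2,b)$ |
| $720\times(b^4,u)$ | $576\times(e^5)$ |
| $45\times(c^4,u')$ | $180\times(u^4,c)$ |
| $5\times(z^3)$ and $1\times(c)$ | $15\times(u'^3,z)$ |

Both columns have $3651$ members. Only the bundles $(h^2,b)$ are open, and their load exceeds $8-c$. No move changes their form, since $3h>8$ and $2h+2b>8$.

Reaching $8/7$ by this route would therefore require a stronger notion of stage, with more control over the rejected bundles.

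# Appendix

## A Proof of Lemma 6

We use the mixed-integer rounding function [17], an example of a dual feasible function [10]. Write $q=kp+\delta$, where $k$ is an integer and $0<\delta<p$. Let $f_p$ equal $i$ on each interval $[ip,ip+\delta]$, and interpolate linearly between these intervals.

**Lemma 14.** Every bin has $f_p$-weight at most $k$. A set of $j$ jobs with weight below $k$ has load below $q+(j-2)\delta$.

*Proof.* A job of weight $i+\phi$, with $0\le\phi<1$, has size between $ip$ and $ip+\delta+\phi(p-\delta)$. It attains the upper bound if $\phi>0$. For a set of jobs, put $N=k-\sum i$.

Suppose the weight exceeds $k$. If $N<0$, the load is at least $(k+1)p>q$. Otherwise $\sum\phi>N$, and at least $N+1$ jobs have $\phi>0$. The load then exceeds $(k-N)p+(N+1)\delta+N(p-\delta)=q$.

If the weight is below $k$, then $N\ge1$ and $\sum\phi<N$. The load is then below $kp+(j-N)\delta$. ∎

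Consequently, overfull bundles weigh at least $k$ in each of these cases:

| $k$ | $p$ | Condition |
|---|---|---|
| $5$ | $6/5$ | $c\ge6/5$ |
| $4$ | $11/8$ | $c\ge11/8$ |
| $4$ | $3/2$ | $c>4/3$ |

In each case we get a contradiction if the open bundles fall short of $k$ by a total smaller than the weight of $c$.

*Proof of (a) and (b).* Suppose either statement fails, and use $f_{6/5}$. In both cases $c\ge1.2$ and $e\ge1.4$.

In (a), we have $e<2.75-c\le(T-c)/4$, and $G$ weighs at least $5$. Let $S$ consist of its two non-huge jobs.

In (b), the four glued jobs total more than $10$, so $e+e'<3$. Those of $G'$ exceed $e+1\ge2.4$, so $G'$ weighs at least $5$. Those of $G$ exceed $e'+1>2.2$, and their sum exceeds $T-(q-c)/2\ge4.85$. Hence $G$ weighs at least $5-2/7$. Let $S$ consist of its smaller glued job.

In both cases, $c<1.5$, $v(S)<2.75$ and $v(S)+\sigma(G)>3.25$. By the gap property, each job in the other open bundles is either *small*, of size below $(T-c)/4$, or larger than $2.4$.

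Suppose one of these bundles weighs less than $5$. By (1), it consists of a job $z<3.6$ and a set $W$, where $W$ is two small jobs or one job of size at most $z$. We have $v(W)<3.25$; for a pair, this follows from Lemma 14.

If $v(W)>v(S)$, exchange $W$ with $S$. This leaves $z$ together with a set $W_0$ of load below $2.75$. So $z>T-c-2.75>3.25$, and the original bundle weighs more than $4.5$.

There cannot be a second such bundle $\{z'\}\cup W'$. Otherwise, forming $\{z,z'\}$ and $W_0\cup W'$ would win, since the latter has load below $6$. The total shortfall is therefore below $1/2+2/7<1$, a contradiction.

*Proof of (c).* If $d+d'>1$, then $c>1.5$, and the six jobs of $G,G'$ total less than $12$. The two largest total less than $12-4c<T-c$. Since there is no win, the four smallest total more than $T$. So the two largest total less than $4.5$.

A move therefore forms a triple $G_0$ of the three smallest jobs. Its load is below $6$, and its jobs are below $2.25$. As long as possible, make a move exchanging a job of $G_0$ for a smaller job. Let $g$ be its largest job at the end. Then $g>\theta:=(T-c)/3$.

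There is no open pair: we could exchange one of its jobs with $g<c+1$, contradicting (1). By Lemma 3, $c\le13/8$. Use the weights

| Size | $x\le\theta$ | $\theta<x<q-2\theta$ | $q-2\theta\le x\le q-\theta-c$ | $x>q-\theta-c$ |
|---|---|---|---|---|
| Weight | $3$ | $4$ | $5$ | $6$ |

In a bin with four jobs, all are at most $q-3c<\theta$. None of the weight patterns $(5,4,4)$, $(5,5,3)$ and $(6,4,3)$ fits in a bin. So bins weigh at most $12$.

Every bundle has at least three jobs. In a triple other than $G_0$ with a job at most $\theta$, the other two jobs total more than $5.25$. This holds because the triple is overfull or cannot exchange that job with $g$. Its weights are therefore at least $(3,4,5)$ or $(3,3,6)$.

Thus all bundles weigh at least $12$, except $G_0$, which weighs at least $10$. Since $c$ weighs $3$, this is a contradiction. ∎

## B Proof of Lemma 11

Put $\eta=E-2c$ and $\delta=\sigma-1$. Then
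$$V=E-\delta\le3c,\qquad 0\le\eta<0.75-2\gamma,\qquad \sigma\ge\eta,\qquad \delta<\gamma<3/8 .$$

Let $Q$ be the set of mates of $a$. We have $X\le\max\{0,\delta+\text{share}(Q)\}$. Also $|Q|\le2$, since $E<2.75$. If $Q$ contains an open job, it has two jobs by Lemma 4, each below $2.75-c$.

We will use the following observation for $\delta\le0$:
$$X\le\max\{0,X_0+0.45\delta\}\ \text{ with }\ 0\le X_0\le\min\{0.45,E/q\}\quad\Longrightarrow\quad\text{the tails have level at most }\sigma. \tag{6}$$
Indeed, $X\le\sigma X_0\le\sigma E/q\le V\rho(\sigma)$.

By part (a), once established, a level above $1$ will imply $X>V/q\ge(2+X)/q$, that is, $X>4/11$.

**Step 1: mates separated from $a$.** Let $y\in Q$ be such a non-exceptional job, in a bundle $A'$ of slack $\sigma'$. Every $W\subseteq A'$ containing $y$ satisfies $v(W)<V-\sigma'$ or $v(W)>E+1$.

Suppose some $z\in A'\setminus\{y\}$ has $y+z\le E+1$. Then $\sigma'<V-y-c\le1$, so $A'$ is not glued. The share of $y$, provisional if $A'$ is anchored, is at most
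$$\frac{y\sigma'}5\le\frac{y(V-c-y)}5\le\alpha:=\frac c5\max\{0,\eta-\delta\}.$$

Otherwise, the other jobs of $A'$ exceed $c+1$, and $A'$ is glued or plain. If it is plain and $y\le1.5$, the share is $0$. If it is plain and $y=1.5+t$ with $t>0$, then $c<1.25-t$ and $\eta>2t+0.25$. By Lemma 9(c), the share is at most
$$\frac{5t(1.25-t)}{4.75+5t}\le\min\{0.3(2t+0.25),\,2t\}\le\min\{0.3\eta,\ 0.5-2\gamma\}. \tag{7}$$
At most one job of $Q$ exceeds $1.5$.

**Step 2: $|U|\ge2$.** Let $u\le V/2$ be a smallest tail. For an open $y\in Q$ we have $y-u\le\eta\le\sigma$. Exchanging $y$ with $u$ cannot be a move, by (R1), so $\sigma'<u-y\le1/2$.

Thus $y$ is not a glued tail, and its share is at most $y(V/2-y)/5\le c(V-2c)/10$. This proves the first bound in (b). For the second, use $c\eta\le0.75-1.25\gamma$ and $\delta\le\min\{\gamma,\eta\}\le1/4$. They give $X\le0.15+0.55\max\{0,\delta\}$.

**Step 3: $Q$ contains no glued tail.** If $\delta\ge0$, Step 1 gives
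$$X\le\delta+0.3\eta+\alpha\le\min\{3/8,\ \delta+0.6\eta\}\le V-2 .$$
If the level exceeds $1$, then $V<qX<2.44$, so $\eta<0.44-\delta$. Together with $X>4/11$, this forces $\delta>0.24$.

If $\delta\le0$, apply (6) with $X_0=\eta(0.3+c/5)\le\min\{3/8,\eta\}$. This proves (a) and (c) here.

It also justifies the provisional levels in rule 5. An anchored tail in $Q$ is smaller than $2$, so its bundle has several tails. That bundle falls under the present step by Step 2, and has slack below $1$ by Step 1.

In the remaining steps, $Q=\{b,z\}$, where $b$ is the tail of a glued bundle $G$. By Step 2, $U$ is a single job $B=V$. Since $e<1.75<B$, the gap property gives
$$B>e+1\ge2+\gamma+d. \tag{8}$$

**Step 4: $b$ is not separated from $a$.** By Lemma 5, $z$ is overfull, so $X\le\max\{0,\delta+d\}$.

A move uniting $a,b$ creates a triple $\{a,b,b'\}$. By (R1), $b'$ is a glued job of $G$. Since $b+b'<2.75$ and $G$ is not exceptional, its third job is huge. Lemma 6(a) now gives $c<1.2$ or $e<1.4$.

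Hence $d<0.2$ and $\delta+d<0.4$. Part (a) follows from (8) and $E-2\ge2\gamma$. If $X>4/11$, then $\delta>0.16$. For $\delta\le0$, apply (6) with $X_0=d$.

**Step 5: $b$ is separated from $a$.** By Step 1, the glued jobs $x_0\ge y_0$ of $G$ exceed $c+1$. Neither is huge.

Suppose $z$ is another glued tail, with parameters $e',d'$. The bin has no overfull job, so its jobs are pairwise separated. The two tails have type III. Therefore $e+e'<3$, and $d,d'\le0.2$ by Lemma 6(b). The gap property gives $b<\min\{e,e'\}<1.5$.

Applying (8) to both bundles shows that $X<\min\{e,e'\}-1<\min\{1/2,B-2\}$. For $\delta\le0$ we also have $X\le2\gamma\le E-2$. So (a) holds.

If $\delta\le0$ and $0<X\le0.35$, put $\zeta=-\delta$. Then $X+\zeta\le d+d'\le0.4$ and $V+X\ge2(1+X+\zeta)$. The level is at most
$$\frac{3.75X}{1+X+\zeta}\le1-\zeta=\sigma,$$
because $(1-\zeta)(1+X+\zeta)\ge0.84+1.4X\ge3.75X$.

Now suppose $z$ is not a glued tail. Put $D=\delta+d$. By (8), $D<1.75-b$, so $D\le\min\{2\gamma,0.75-\gamma\}$.

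If the share of $z$ is at most $\alpha$, then
$$X\le\max\{0,\ D+c(0.75-\gamma-D)/5\}\le1/2. \tag{9}$$
For $\delta\ge0$, we get $X\le V-2$ from (8) when $\alpha=0$, and from $V-2=2\gamma+\eta-\delta$ otherwise.

If instead $z>1.5$ is open and (7) applies, then $X\le2\gamma+(0.5-2\gamma)=1/2$. The gap property gives $z<e$, so $B>2.5$ and $E>2.5$.

In either situation, for $\delta\le0$ apply (6) with $X_0=\gamma+0.3\eta\le E-2$.

This completes (a). It also proves (c) whenever $X\le0.35$, since such a tail cannot have level above $1$.

**Step 6: the situation of Step 5, with $X>0.35$.** We show that the bin of $B$ is safe. We first record four facts.

- *$b\le1.5$.* This is known when $z$ is a glued tail. Otherwise $b>1.5$ would give $z<1.25$ and $D<0.25$, and (9) would give $X\le0.35$.
- *The share of $z$ is at most $0.225$.* This is clear for a glued tail or under (7). In the other case, $\alpha\le0.275$ and $X>0.35$ give $\delta>0.075-\gamma$. Hence $\alpha<c(0.675-\gamma)/5\le0.135$.
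- *$\sigma>7/8$.* The same three bounds give $d+\text{share}(z)<0.46$, so $\delta>-0.11$.
- *$x_0\le E+1$.* Otherwise (2) gives $d+1.5\gamma+\eta<0.25$, which implies $X<1/3$.

Exchange $B$ with $x_0$. Since $x_0\ge(T-\sigma(G)-b)/2$ and $B<2.75-\delta$, the bundle $\{B,y_0,b\}$ has slack above
$$1.5+\delta+d-e/2>0.625+\delta+d\ge0.4+X .$$
So this exchange is a move.

Suppose first that the bin of $B$ is not of the form $\{B,y,u\}$ with $y$ open and $u$ overfull. By Lemma 5, $B$ is separated from all its open mates in the new configuration. Their bundles have not changed.

Types II and III are impossible because $b\le1.5$. Type I is impossible because $y_0,b<2.75$ and open jobs are below $4.5$. So every open mate lies in a bundle of slack below $1.1-X<3/4$.

Such a bundle is not glued and does not fall under Step 6. The mate's level is thus at most $1.25(1.1-X)$, and the shares total at most
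$$X+4.5\,\rho\big(1.25(1.1-X)\big).$$
This function is convex, and is at most $1$ at both $X=0.35$ and $X=0.5$. So the bin is safe.

Finally, let the bin be $\{B,y,u\}$. If $y$ is a tail or exceptional, its share is at most $1/2$, and we are done. If $y$ is plain, it is separated from $B$ in the reference configuration.

Its level is below $1$. This follows from (4) if they are weak, and from (3) if its bundle has a huge job. Otherwise they have type I, and Lemma 8 bounds its slack by $1.5-2X<0.8$. Since $y<3.5-X$, the shares total less than $X+(3.5-X)/q<1$. ∎

## C Proof of Lemma 12

By Lemma 5, a loose bin is $\{b,y,u\}$, where $b$ is the tail of a glued bundle $G$, the job $u$ is overfull, and $b+y>q-2c$. Let $y\in A'$, with slack $\sigma'$.

The bin is safe if $y$ is exceptional or an anchor. If $y$ is a tail, use Lemma 6(c) or Lemma 11(a). So assume that $A'$ is plain. The share of $y$ is at most $\sigma'$.

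**$A'$ has at least three jobs.** The share of $y$ is also at most $2y\sigma'/9$. By (R1), exchanging $b$ with a job of $W=A'\setminus\{y\}$ is not a move. So each job of $W$ is either *small*, below $b-\sigma'$, or larger than $e+1$. By the gap property, any two jobs of $W$ total more than $e+1$.

- If $W$ has no small job, then $\sigma'<T-y-2e-2<\gamma-2d$. So $\sigma'+d<1$.
- If $W$ consists of two small jobs, then $\sigma'<2b+y-T\le b-1-c$. So $\sigma'+d<e-1-c<1$.
- Otherwise, $W$ has a small job whose removal leaves load above $e+1$. Then $\sigma'<b-c$ and $\sigma'<q-y-c-e$. Adding these gives $2\sigma'+y<4.5-3d$. So the share of $y$ is at most $(1.5-d)^2/4\le1-d$, as $d<5/6$.

**$A'=\{y,a'\}$.** If $A'$ has a huge job, (3) gives $\sigma'+d<1$. Otherwise, suppose the bin is unsafe:
$$y+\text{share}(y)+e+u>T. \tag{10}$$

Put $h=\min\{y,a'\}$ and $\sigma^*=T-2h$. By (2), $\sigma^*<c$. Rules 3 and 4 give $\text{share}(y)\le\sigma^*/2$. Therefore
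$$d+\sigma^*/2>1,\qquad d>1-c/2,\qquad c>4/3 .$$

By (R1), a move uniting $b,y$ produces $\{y,b,b'\}$ and $\{a',x\}$, where $G=\{x,b',b\}$. Put $t=b+b'$. The job $x$ is not huge, since otherwise $c<11/8$ and $d<2.75-2c<1/12$. So (2) gives $t>(T-c)/2$.

The pair $\{x,h\}$ can be formed by one move. This is known if $h=a'$, and otherwise $a'+t<a'+q-y<T$. Hence $x+h>T-c$, and we obtain
$$t<h+c-\sigma(G)<1.75+c,\qquad x\le q-d-t<1.75+c. \tag{11}$$

Let $m_0=\min\{e,u\}$ and $m_1=\max\{e,u\}$. Both $e-b$ and $u-b'$ lie in $(0,\gamma)$. From (11),
$$m_1-m_0<1,\qquad m_0\le\min\{b,b'\}+\gamma<c+1 .$$
Apply the gap property before and after the move. Every open job outside $G\cup A'$ is either *small*, below $m_0$, or *large*, above $m_1+1$.

There is no triple of small jobs. Indeed, $y+2m_0\le q+d<T$, so exchanging one of them with $y$ would be a move contradicting (1). Count a small job as one unit and a large job as two. Then each open bundle other than $G,A'$ has at least four units.

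We also have $m_1>1.75$. If $\text{share}(y)\le c-0.75$, then $e\ge c+d>1.75$. Otherwise $c<1.5$, and $a'>0.8y$ by (2). Hence $\text{share}(a')\ge0.8\,\text{share}(y)$, and (10) gives
$$e+u>a'+\text{share}(a')>\frac{T-c}2+0.8(c-0.75)>3.5 .$$

*If $c\ge11/8$,* use $f_{11/8}$. Large jobs, as well as $y$ and $a'$, exceed $2.75$ and weigh at least $2$. So every bundle other than $G$ weighs at least $4$. Since $x>c+1$, the bundle $G$ weighs more than $3$. This is a contradiction.

*If $c<11/8$,* use $f_{3/2}$. Now $t,x<3.125$ and $m_0<1.9375$. Also $x,y,a'>3$. Each unit weighs at least $5/6$, so bundles with at least five units weigh more than $4$.

Consider the bundles with four units. They contain no large job below $3$, since exchanging it with $x$ would give $G$ load below $6.125<T-c$. This exchange is a move, because the other bundle would have load below $3.875+3.125$.

These bundles and $G$ together contain at most one job below $1.5$. Otherwise we could bring two such jobs into $G$ in place of $b,b'$, again winning. The exchanges are moves: the other bundles get load at most $2t+3\gamma<T$ or $q-2c+t+\gamma<T$.

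The total shortfall is therefore at most $1/6$, less than the weight of $c$. This is a contradiction. ∎

## D Proof of Lemma 13

Use the notation of type II, and put $\nu=\lambda-2>0$. From (5) and $a'>x+\sigma$ we get $y>\sigma'+2\sigma$. By (2), $\nu<(c-0.5)/4$.

The rest of the bin is nonempty, and its load is at most
$$q-x-y<y-1-\sigma<0.75+c/2-\nu .$$
Hence $c<1.5$, and the rest is a single job $r<1.5$. Moreover,
$$\nu<\min\Big\{\frac{c-0.5}4,\ 0.75-\frac c2\Big\}\le\frac c7,\qquad z_j<2.5,\qquad \frac{x}{T-\sigma}<\frac{2.75-c/2}{T-c}<0.347 .$$
The last bound uses $y>(T-c)/2$. Put $M=\max\{\sigma,\sigma'\}>1$ and $\mu=2-M$.

**Claim.** The level of $r$ is at most $1.25(1.5-M)$ if $c\le1.4$, and at most $15/8-M$ otherwise.

*Proof.* We may assume that $r$ is non-exceptional and open. Let its bundle $A''$ have slack $\sigma''$. Since $z_j<2.5$, the mates $r,x$ are weak or have type III.

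Suppose $A''$ has no huge job and $\sigma''\ge1$. If $M=\sigma'$, then $r,y$ have type II, and (5) gives $r>3-c>1.5$. If $M=\sigma$, then $r,x$ have type III, so $x+r<4-\sigma$. But (5) gives $x>4-\sigma-c$. Both cases are impossible.

Together with (3), this shows that a plain $A''$ has $\sigma''<1$. If $r$ is its designated smallest job, Lemma 9(a) proves the claim. Otherwise $A''$ has another job below $1.5$. By Lemmas 7 and 8, $r$ is then weak with both $x$ and $y$. So $\sigma''<1.5-M$, which again proves the claim.

It remains to treat a non-plain $A''$ with a huge job. Here $c<11/8$, and $r,x$ are weak.

If $M=\sigma$, or if $r,y$ are weak, then $\sigma''<15/8-M<1$. So $A''$ is anchored and has several tails. Lemma 11(b) gives $X\le\max\{0,1.15-M\}$. The level of $r$ is at most $3.75X\le1.25(1.5-M)$.

Otherwise $M=\sigma'$, and $r,y$ have type I. Lemma 8 gives $1<\sigma'<1.25-1.5\gamma-(E-2c)$. Hence $\sigma'<1.1$, $c<7/6$ and $E-2c<0.25$. Also $\sigma''<15/8-\sigma<1$, so $A''$ is anchored. Lemma 11(b) gives $X\le c(E-2c)/5<0.06$. The level is below $0.23<1.25(1.5-M)$. ∎

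If $c\le1.4$, the claim bounds the excess of $r$ over $\mu$ by $-0.375c/6.875\le-0.38\nu$. If $c>1.4$, then $\nu<0.05$, and the excess is at most $-1.4/60\le-0.46\nu$. We must show that the three excesses total at most $M-1$.

Suppose $\sigma'\ge\sigma$. The excess of $y$ is exactly $M-1$. The level of $x$ is at most $\sigma$; for a glued tail, this follows from $d<1/12$. So the excess of $x$ is at most $0.347\nu$, and the bin is safe.

Suppose $\sigma>\sigma'$, and put $\delta=\sigma-1>\nu/2$. If $x$ is plain, its excess is at most $0.694\delta$. The same holds for a glued tail. Indeed, $x+y+c\le q$ and (5) give $\sigma+x+2c<5.5$, so $\delta<3/8$. Its excess is therefore at most
$$\delta-\frac{(1-\delta)(1+2\delta)}T\le0.694\delta .$$

By (2) and $\sigma'<13/12$, the weight $w$ of $y$ is at most
$$\bar w=\frac12+\frac{c-\sigma'}{12.8}.$$
Its excess is $w\nu$ if $\sigma'\le1$, and $(\sigma'-1)+w(\sigma-\sigma')$ otherwise. Both are at most $\bar w\nu$.

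Using $c-\sigma'=\gamma+\delta-\nu$ and $\delta>\nu/2$, the excesses of $x$ and $y$ total at most
$$\delta+\nu\,(0.347+\gamma/12.8).$$
The coefficient of $\nu$ is below $0.38$ when $c\le1.4$, and below $0.46$ when $c<1.5$. Adding the excess of $r$ leaves at most $\delta=M-1$. So the bin is safe. ∎
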